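# Chiral Restoration and Anisotropy of Cold Quark Matter in Strong Magnetic Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze cold two-flavor quark matter in the Gaussian nonlocal NJL model in the chiral limit, keeping all Landau levels and minimizing globally over the homogeneous mean field. For $\Lambda=760.142$ MeV and $G\Lambda^2=20.605$, we prove that chiral restoration is of first order and that the critical chemical potential $\mu_c$ decreases strictly for all $eB\ge1\ \mathrm{GeV}^2$.

For every coupling, $\mu_c$ vanishes exponentially as $eB\to\infty$, and we obtain both the exponent and the prefactor. At sufficiently strong fields the transition splits in two. Between $0.959$ and $1.026$ times the vacuum $u$-quark mass there is a chirally broken phase with a Fermi sea of $u$ quarks only. We also show that, relative to the magnetized vacuum, the restored phase is paramagnetic and has a negative perpendicular pressure.

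**Keywords:** Nambu–Jona-Lasinio models, quark matter, magnetic fields

## 1 Introduction

Strong magnetic fields occur in magnetars and in heavy-ion collisions. They quantize the transverse motion of quarks, make the pressure anisotropic and shift the chiral transition. Lattice QCD has reached $eB=9\ \mathrm{GeV}^2$ at zero density (D'Elia et al. 2022), but cold dense matter still has to be studied with effective models.

In the local Nambu–Jona-Lasinio (NJL) model, $\mu_c$ first falls with the field and then rises (Allen & Scoccola 2013). The nonlocal model behaves differently. Ferraris et al. (2021) found a falling or nearly flat $\mu_c$, depending on the parameters, and no intermediate massive phase. Ferraris et al. (2025a) obtained a falling $\mu_c$ for the parameters quoted above, together with the anisotropic pressures and a negative magnetization at strong fields. Later work treated finite current masses and sound speeds (Ferraris et al. 2025b) and stellar conditions (Ferraris et al. 2026). The latter describes $\mu_c$ as nearly field independent at strong fields. These critical lines are numerical and extend to about $1\ \mathrm{GeV}^2$.

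Here we treat the whole remaining range of fields analytically. We show that the critical line has neither a minimum nor a plateau there, and that the direct transition is eventually replaced by two transitions.

Some ingredients are known. The lowest Landau level (LLL) behaves like a superconductor in a Zeeman field, with the Clogston relation $\mu_c=M/\sqrt2$ for a single small mass $M$ (Ebert et al. 2000; Preis et al. 2013). Two unequal gaps can stabilize a partially gapless superconductor (He & Zhuang 2009; Barzykin 2009), and our intermediate phase is the analogue of that state. Separate $u$ and $d$ transitions occur in local models with two independent condensates (Allen et al. 2015), whereas the present model has only one. Nonlocal potentials have been expressed through quark poles by Benić et al. (2012), among others.

Section 2 sets up the model and proves the estimates we need. Section 3 derives the phase structure and the anisotropy, and Sec. 4 gives our conclusions.

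## 2 Formalism

We use the potential of Ferraris et al. (2025a), with form factor $e^{-p^2/\Lambda^2}$, and set $\Lambda=1$. Let $b=eB$, $q_u=2/3$ and $q_d=1/3$. For each flavor define

$$
\beta=q_fb,\qquad t=\frac{1-\beta}{1+\beta},\qquad w=\frac{\beta}{(1+\beta)^2},\qquad a=\frac{\bar\sigma^2}{(1+\beta)^2}.
$$

The LLL masses are unequal: $a_d=r^2a_u$, with $r=(3+2b)/(3+b)<2$.

Put $s=p_3^2+(p_4-i\mu)^2$, $x=ae^{-2s}$ and $K=2k\beta$. The two masses in level $k\ge1$ are $\sqrt x\,t^{k-1}$ and $\sqrt x\,t^k$. The determinant of that level, divided by its free value, is

$$
1+y_k=(1+P_k)^2+N_k,\qquad P_k=\frac{x\,t^{2k-1}}{K+s},\qquad N_k=\frac{s\,x\,t^{2k-2}(1-t)^2}{(K+s)^2}.
$$

The regularized free term cancels in the energy gain

$$
U(\bar\sigma,\mu,b)\equiv\frac{8\pi^2}{3b}\,[\Omega(0)-\Omega(\bar\sigma)]=\sum_fq_f\,[F(a_f,\mu)+H(a_f,\beta_f)-\lambda a_f], \tag{1}
$$

where

$$
F=\int\frac{d^2p}{\pi}\ln\Big|1+\frac xs\Big|,\qquad H=\sum_{k\ge1}\int\frac{d^2p}{\pi}\ln|1+y_k|,\qquad \lambda=\frac{4\pi^2}{3G\,(w_u+w_d)}.
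$$

The ground state maximizes $U$ over $\bar\sigma\ge0$. We define $\mu_c$ as the smallest $\mu$ at which $\bar\sigma=0$ is a ground state. Brackets $\langle\cdot\rangle$ denote flavor averages with weights proportional to $w_f$. Since $q_fa_f=w_f\bar\sigma^2/b$, we have $\sum_fq_fa_fO_f=\bar a\langle O\rangle$, where $\bar a=\sum_fq_fa_f$.

Throughout, $0\le\mu\le0.35$, and the parameters lie in one of three regions:

- **I:** $12/7\le b\le3/\sqrt2$ and $G\le20.605$.
- **II:** $3/\sqrt2\le b\le3$ and $G\le20.605$.
- **III:** $b\ge3$ and $\lambda\ge1.31$.

The condition on $\lambda$ is automatic if $G\le20.605$, and it holds for any $G$ at large $b$.

The function $w=[2\cosh(\tfrac12\ln\beta)]^{-2}$ is concave in $\ln\beta$ in I and II. Hence $\sum_fw_ft_f=b\,\partial_b(w_u+w_d)$ decreases there. It is below $0.0466$ at $b=12/7$, vanishes at $b=3/\sqrt2$, and is negative for larger $b$. In particular $w_u+w_d<0.4853$. In I and II we also have $4\pi^2/3G>0.6386$.

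For real $s\ge0$,

$$
|P_k|\le\frac{x|t|^{2k-1}}{2k\beta},\qquad N_k\le\frac{s\,x\,t^{2k-2}}{k^2(1+\beta)^2}. \tag{2}
$$

Here $|t|/2\beta\le0.239$ for $4/7\le\beta\le1$, and $|t|/2\beta\le0.086$ for $\beta\ge1$. The corresponding sums are

$$
S_1=\sum_{k\ge1}\frac{|t|^{2k-1}}{2k\beta},\qquad S_2=\sum_{k\ge1}\frac{t^{2k-2}}{k^2(1+\beta)^2}.
$$

For $\beta\ge1$, the inequality $-\ln(1-t^2)\le t^2/\sqrt{1-t^2}$ gives $S_1\le(\beta-1)/4\beta^{3/2}<0.097$, and a geometric series gives $S_2\le1/4$. On $[4/7,1]$ both $wS_1$ and $wS_2$ decrease. Their values at the left endpoints give, for the $d$ quark,

$$
(wS_1,wS_2)\le(0.058,\,0.096)\ \text{in I},\qquad (wS_1,wS_2)\le(0.030,\,0.084)\ \text{in II}. \tag{3}
$$

Write $F(a)=F(a,0)$. With $Z=se^{2s}$, integration by parts gives $F(a)=\int_0^\infty dZ\,e^{-2s}a/(Z+a)$. Since $\sinh2s\ge2s$, we have $e^{-2s}\le(1+4Z)^{-1/2}$. Therefore $F$, $F'$ and $F-aF'$ are bounded above by the corresponding expressions for the concave function

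$$
\hat F(a)=\int_0^\infty\frac{a\,dZ}{(Z+a)\sqrt{1+4Z}}=\frac{2a\arctan\sqrt{4a-1}}{\sqrt{4a-1}}. \tag{4}
$$

The tangent to $\hat F$ at $a=2/5$ yields

$$
F(a)\le0.241+1.1\,a\quad(a\ge0),\qquad F'(a)<1.1\quad(a\ge2/5). \tag{5}
$$

### 2.1 Dependence on the chemical potential

We call a flavor *open* if $me^{-m^2}=\sqrt a$ has a root $0<m<\mu$, and *closed* otherwise. An open flavor has a Fermi sea with velocity $v=\sqrt{1-m^2/\mu^2}$.

**Lemma 1.** *For $a\le5$, $H$ is independent of $\mu$, and*

$$
F(a,\mu)=F(a)-2\mu^2+\Pi(m,\mu), \tag{6}
$$

*where $\Pi=2(\mu^2v-m^2\operatorname{artanh}v)$ for an open flavor and $\Pi=0$ for a closed one.*

*Proof.* Fix $p_3$. By the argument principle, a zero of a determinant at $s=-E^2$ adds $(\mu-\operatorname{Re}\sqrt{p_3^2+E^2})_+$ to $\int dp_4\ln|\cdot|/2\pi$, and a pole subtracts the same amount. Since $\operatorname{Re}\sqrt{p_3^2+E^2}\ge|\operatorname{Re}E|$, only $E=\xi+i\eta$ with $|\xi|\le0.35$ can contribute.

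In the LLL, zeros obey $Ee^{-E^2}=\pm\sqrt a$, so $\eta\cos2\xi\eta=\xi\sin2\xi\eta$. If $\eta\ne0$, this forces $|2\xi\eta|>1$, because $\cos1>2\xi^2$. Then $|\eta|>1.42$ and $\sqrt a>9$, which is excluded. The real zero and the pole at $s=0$ give (6) after integration over $p_3$.

For $k\ge1$ the poles have $|\xi|=\sqrt K>1$. Zeros obey

$$
K-E^2+t\phi^2=\pm(1-t)E\phi,\qquad \phi=\sqrt a\,t^{k-1}e^{E^2}.
$$

Here $|\phi|^2\le6.39\,e^{-2\eta^2}$ and $|E\phi|\le\sqrt{5/2e}\,e^{0.245}<1.226$. Taking the real part, a zero requires

$$
2\beta-0.1225+\eta^2+t\operatorname{Re}\phi^2\le1.226\,(1-t).
$$

Let $t\ge0$. Either $\operatorname{Re}\phi^2\ge0$, or $|4\xi\eta|>\pi/2$, in which case $\eta^2>1.25>|\phi|^2$. So $\eta^2+t\operatorname{Re}\phi^2\ge0$. But $2\beta-1.226(1-t)>0.25$ for $\beta\ge4/7$, a contradiction.

Let $t<0$. A zero would require $2\beta-7.616|t|\le1.349$. The minimum of the left side over $\beta$ is $2\sqrt{30.464}-9.616>1.42$. ∎

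Thus, for $\bar\sigma>0$ and $a_d\le5$, $U$ decreases strictly with $\mu$.

### 2.2 Location of the ground state

**Lemma 2.** *If $a_d\ge5$, then $U<0$. If $a_d\le5$, then $H\le ha$, where $\lambda-\langle h\rangle\ge1.11$. Every stationary point with $\bar\sigma>0$ and $U\ge0$ satisfies*

$$
\langle\partial_aF\rangle\ge1.11,\qquad a_u<2/5. \tag{7}
$$

*Proof.* Let $c=0.1225$ and $p^2=p_3^2+p_4^2$. Then $\operatorname{Re}s=p^2-\mu^2$ and $|s|\le p^2+\mu^2$. Using $|s|\ge|\operatorname{Re}s|$, we obtain for all $a$

$$
F(a,\mu)\le F(a)+\int_0^c\ln\Big(1+\frac{ae^{2s}}s\Big)ds\le\bar F(a)\equiv\hat F(a)+c^2+c\,[1+\ln(1+a/c)].
$$

Also $\ln|1+y_k|\le2|P_k|+|N_k|$ and $|K+s|\ge0.8928K$. Integration gives $H\le\bar ha$, with $\bar h=1.44S_1+0.5S_2$.

Since $\bar F$ is concave, $U\le\bar F(\bar a)-(\lambda-\langle\bar h\rangle)\bar a$, and $\bar F(a)/a$ decreases. For $a_d\ge5$, the bounds on $S_1$ and $S_2$ give:

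| Region | $r^2\le$ | $\bar a\ge$ | $\bar F(\bar a)/\bar a\le$ | $\lambda-\langle\bar h\rangle\ge$ |
|---|---|---|---|---|
| I | 2 | 10/3 | 0.901 | 0.908 |
| II | 9/4 | 3 | 0.95 | 1.00 |
| III | 4 | 5/2 | 1.04 | 1.045 |

This proves the first claim.

For $a\le5$ we may evaluate $H$ at $\mu=0$, where

$$
a\partial_a\ln(1+y_k)=\frac{2P_k(1+P_k)+N_k}{(1+P_k)^2+N_k}\le2(P_k)_++N_k. \tag{8}
$$

For $P_k<0$ the inequality follows from $|P_k|\le0.43$ and $N_k\le0.23$. Hence $\partial_aH\le h$, where $h=S_1+S_2/4$ for $t>0$ and $h=S_2/4$ for $t\le0$. In I and II,

$$
\lambda-\langle h\rangle\ge\frac{0.6386-0.058-0.024-1/64}{0.4853}>1.11.
$$

In III, $\lambda-\langle h\rangle\ge1.31-1/16$.

The gap equation $\langle\partial_aF+\partial_aH\rangle=\lambda$ now gives the first inequality in (7). By (6), $\partial_aF(a_f,\mu)\le F'(a_f)\le F'(a_u)$, so (5) gives the second. ∎

### 2.3 Occupation of the Fermi seas

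Define $\Psi=(1-a\partial_a)(F+H)$, so that

$$
U-\bar\sigma^2\,\partial U/\partial\bar\sigma^2=\sum_fq_f\Psi_f. \tag{9}
$$

**Lemma 3.** *For an open flavor, both $\Psi$ and $(1-a\partial_a)F$ are negative. At a stationary point with $\bar\sigma>0$ and $U\ge0$, the $d$ flavor is closed. The $u$ flavor can be open at such a point only if $b>6$, and then $v^2\le1/2$.*

*Proof.* Since $a\partial_ay_k=y_k+P_k^2$, we have $(1-a\partial_a)\ln(1+y_k)\le y_k^2/(1+y_k)$. For $a\le2/5$, Eq. (2) gives $|y_k|\le x(0.51+0.41s)/k$ and $1+y_k\ge0.93$. Integrating and summing,

$$
(1-a\partial_a)H\le a^2/5.
$$

The ratio $(\hat F-a\hat F')/a=\int_0^\infty dZ\,(1+Z)^{-2}(1+4aZ)^{-1/2}$ is convex in $a$. It equals $1$ at $a=0$ and is below $0.61$ at $a=2/5$. A closed flavor with $a\le2/5$ therefore has

$$
\Psi\le a-2\mu^2. \tag{10}
$$

For an open flavor, put $n=m^2<0.1225$ and $\rho=\sqrt{1-4a}$, where $a=ne^{-2n}<0.096$. Equations (4) and (6) give

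$$
(1-a\partial_a)F\le\frac a{\rho^2}-\frac{4a^2}{\rho^3}\operatorname{artanh}\rho-2\mu^2(1-v)+\frac{4n^2}{1-2n}\operatorname{artanh}v.
$$

From $\sinh2n\ge2n$ and $e^{-2n}\ge2/3$ we get $e^{-2n}\le\rho\le e^{-4n/3}$. Hence $a/\rho^2\le n+2.27n^2$ and $a^2/\rho^3\ge n^2$.

Next, $(1-v^2)/(1-\rho^2)\ge1/4\mu^2$ implies $\operatorname{artanh}\rho-\operatorname{artanh}v\ge\ln(1/0.7)$. Finally, $n\operatorname{artanh}v\le\mu^2/2$ and $n-2\mu^2(1-v)=-\mu^2(1-v)^2$. Together these give

$$
(1-a\partial_a)F\le-\mu^2(1-v)^2+(2.27-1.42+0.65)\,n^2.
$$

With $n=\mu^2(1-v^2)$, both this quantity and $\Psi$ are at most

$$
-\mu^2\,[(1-v)^2-0.21(1-v^2)^2]<0. \tag{11}
$$

At the stated point, (9) gives $2\Psi_u+\Psi_d\ge0$, so the two flavors cannot both be open. As $a_u<a_d$, the $d$ flavor is closed.

If $u$ is open, then $a_d<2/5$ and $a_d\le r^2\mu^2(1-v^2)$. Equations (10) and (11) give

$$
r^2(1-v^2)\ge2+2\,[(1-v)^2-0.21(1-v^2)^2].
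$$

Thus $v^2\le1/2$. Moreover,

$$
r^2+0.42\ge\min_v\frac{2+2(1-v)^2}{1-v^2}=1+\sqrt5 .
$$

This requires $r>5/3$, that is, $b>6$. ∎

### 2.4 Dependence on the magnetic field

Let $D=b\partial_b$ at fixed $\bar\sigma^2/b$. Then $Da=ta$, $DK=K$ and $Dt=-(1-t^2)/2$. At a stationary point,

$$
b\,\partial_bU=\frac{\bar\sigma^2}{b}\,Y,\qquad Y=\sum_fw_f\,(t_f\,\partial_aF_f+R_f),\qquad R=\frac{DH}{a}. \tag{12}
$$

**Lemma 4.** *Every stationary point with $\bar\sigma>0$ and $U\ge0$ has $Y<0$ in II and III. The same holds in I for $G=20.605$.*

*Proof.* With $\theta=K/(K+s)$, we have $Dy_k=2(1+P_k)DP_k+DN_k$, where

$$
DP_k=(t-\theta)P_k-\frac{(2k-1)(1-t^2)\,x\,t^{2k-2}}{2(K+s)},\qquad
DN_k=\Big[1+2t-2\theta-\frac{(k-1)(1-t^2)}t\Big]N_k .
$$

*Step 1: $0\le t\le3/11$.* This concerns the $d$ quark in I and II, for which (7) gives $a\le0.9$. All terms with $k\ge2$ are nonpositive.

For $k=1$, we have $N_1=sx\theta^2/(1+\beta)^2\le0.068$ and $\theta^2(1+2t-2\theta)\le(1+2t)^3/27$. So $DN_1$ contributes at most $0.014$ to $R$. The remaining part of $D\ln(1+y_1)$ is at most

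$$
-\frac{x\,(1-3t^2+2t\theta)}{1.068\,(K+s+0.9t)}.
$$

The factor multiplying $-x$ is convex in $s$. Jensen's inequality with weight $2e^{-2s}$ gives

$$
R\le0.014-\frac{1-3t^2+1.39t}{1.068\,(1+4\beta+1.8t)}.
$$

In I the numerator is at least $1.15$ and the bracket in the denominator is at most $4.14$. In II these bounds are $1$ and $5$. Hence

$$
R_d\le-0.24\ \text{in I},\qquad R_d\le-0.17\ \text{in II}. \tag{13}
$$

*Step 2: $t=-\tau\le0$.* Now $a\le1.6$, so $1+P_k\ge0.86$ and $1+y_k\ge0.74$. For $k=1$,

$$
2DP_1+DN_1=\frac{x\,[-K(1-t)(1+3t)+2st^3-2\theta s(1-t)^2]}{(K+s)^2},\qquad 2P_1DP_1\le\frac{x^2\tau}{(K+s)^2}.
$$

Therefore

$$
Dy_1\le\frac{x\,[K(1+\tau)(3\tau-1)+x\tau]}{(K+s)^2}. \tag{14}
$$

This contributes at most $[(\beta-2)_+/(1+\beta)^2+0.1\tau]/0.74\le0.317\tau$ to $R$.

For $k\ge2$, use $DP_k\le(1+\tau)|P_k|$ and $DN_k\le[1+(k-1)(1-\tau^2)/\tau]N_k$. Insert (2), with $1/k\le1/2$ in the first sum and $1/k^2,\ (k-1)/k^2\le1/4$ in the second. The contribution to $R$ is at most

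$$
\frac{\tau^3}{3.44\,(1+\tau)}+\frac{\tau}{64\cdot0.74}\le0.167\tau. \tag{15}
$$

Thus $R\le\tau/2$.

For the $u$ quark in I we can do better, since $\tau\le0.1716$, $a\le2/5$ and $K\le2\sqrt2$ at $k=1$. Equation (14) gives $Dy_1\le-0.533\,xK/(K+s)^2$, and $1+y_1\le1.02$. By Jensen's inequality,

$$
\int_0^\infty\frac{Ke^{-2s}\,ds}{(K+s)^2}\ge\frac{2K}{(2K+1)^2}>0.1276.
$$

The left side of (15) is below $0.006$. Hence $R_u\le-0.06$ in I.

*Step 3: the sum over flavors.* We use the identity

$$
\langle t\,\partial_aF\rangle=\langle t\rangle\langle\partial_aF\rangle+\frac{w_uw_d}{(w_u+w_d)^2}\,(t_d-t_u)(\partial_aF_d-\partial_aF_u). \tag{16}
$$

If both flavors are closed, the last term is negative, because $t_d>t_u$ and $F'$ decreases. By Lemma 3 this covers all $b\le6$.

In I with $G=20.605$, we have $\lambda\le1.33$. The equality in (8) gives $\partial_aH\ge-S_1/0.96>-0.11$ for $u$, and $\partial_aH\ge0$ for $d$. Thus $\langle\partial_aF\rangle\le1.44$, and

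$$
Y\le0.0466(1.44)-0.24(0.2314)-0.06(0.2426)<0.
$$

In II, $\langle t\rangle\le0$. Equations (7) and (13) give

$$
Y\le w_d(1.11t_d-0.17)-0.61\,w_u|t_u|\le0.0052-0.023<0.
$$

In III with both flavors closed, $Y\le-0.61\sum_fw_f|t_f|<0$.

If $u$ is open, then $b>6$, so $|t_f|>1/3$ and $t_d-t_u<4/15$. Equation (6) and Lemma 3 give

$$
\partial_aF_d-\partial_aF_u\le\frac{2e^{2n}}{1-2n}\operatorname{artanh}v<3.
$$

The last term of (16) is then below $1/5$, and $Y/(w_u+w_d)<-0.61/3+1/5<0$. ∎

## 3 Results

We denote the broken phase without quarks by $\mathrm B$, and the restored phase with only the LLL occupied by $\mathrm A_0$.

### 3.1 Critical chemical potential

**Theorem 1.** *In regions I–III, $0<\mu_c<0.35\Lambda$ and chiral restoration is of first order. For $eB\le6\Lambda^2$ the transition goes directly from $\mathrm B$ to $\mathrm A_0$. The function $\mu_c(eB)$ is continuous, and it is strictly decreasing*

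1. *for all $eB\ge12\Lambda^2/7$, if $G\Lambda^2=20.605$;*
2. *for all $eB\ge3\Lambda^2/\sqrt2$, if $G\Lambda^2\le20.605$;*
3. *throughout region III, for any $G$.*

*The constant $3/\sqrt2$ in statement 2 cannot be lowered.*

For $\Lambda=760.142$ MeV, the threshold in statement 1 is $0.99\ \mathrm{GeV}^2$.

*Proof.* By (9) and Lemma 3, $U/\bar\sigma^2$ increases with $\bar\sigma$ while both flavors are open. By Lemma 2, $U<0$ for $a_d\ge5$. So for $\mu>0$ the symmetry is broken exactly when the maximum of $U/\bar\sigma^2$ on the compact interval $\mu^2e^{-2\mu^2}\le a_d\le5$ is positive. This maximum is continuous in $(\mu,b)$ and strictly decreasing in $\mu$.

It is positive for small $\mu$, because $F(a)/a\to\infty$ as $a\to0$ while $H=O(a)$.

At $\mu=0.35$, Eqs. (5) and (6) give $F(a,\mu)<1.1a$ for a closed flavor. The same bound holds for an open flavor, since $F/a$ increases there by Lemma 3. Hence $U\le(1.1-1.11)\bar a<0$.

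The maximum therefore has a unique zero $\mu_c$, which is continuous in $b$. At $\mu_c$, some $\bar\sigma_c>0$ satisfies $U=\partial_{\bar\sigma}U=0$. Below $\mu_c$ the $d$ flavor is closed in every ground state, so $\bar\sigma$ stays away from zero as $\mu\to\mu_c$. The transition is thus of first order.

For $b\le6$, both flavors are closed in every broken ground state. The transition is then direct, and

$$
2\mu_c^2=\max_{\bar\sigma}U(\bar\sigma,0,b). \tag{17}
$$

By Lemma 4, $\partial_bU<0$ at $(\bar\sigma_c,\mu_c(b),b)$. For $b'$ slightly below $b$ we get $U(\bar\sigma_c,\mu_c(b),b')>0$, so $\mu_c(b')>\mu_c(b)$. On any closed interval of the stated ranges, the continuous function $\mu_c$ can therefore attain its maximum only at the left endpoint. This is strict monotonicity.

Finally, fix $b$ in I and let $G\to0$. Since $F(a)=a[\ln(1/a)+O(1)]$ and $H=O(a)$, Eq. (17) gives $\ln\mu_c^2=-\lambda+O(1)$. But $w_u+w_d$ increases strictly in I. For any $b_1<b_2$ in I, it follows that $\mu_c(b_1)<\mu_c(b_2)$ once $G$ is small enough. ∎

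### 3.2 Strong-field limit and the intermediate phase

Let $\gamma_E$ be Euler's constant, and define

$$
M_0=2^{-7/6}e^{-\gamma_E/2}\,\Lambda\,\exp\Big[-\frac{4\pi^2\,(eB+5\Lambda^2)}{27\,G\Lambda^4}\Big]. \tag{18}
$$

Let $z_1\simeq0.7006$ be the unique positive root of $Q(z)=z^4+2z^3+3z^2-2z-1$.

**Theorem 2.** *Fix any $G>0$. For sufficiently large $eB$, phase $\mathrm B$ ends in a first-order transition at some $\mu_1<\mu_c$. For $\mu_1<\mu<\mu_c$ the ground state is a chirally broken phase $\mathrm C$ that contains $u$ quarks and no $d$ quarks. As $eB\to\infty$, the vacuum masses satisfy $m_u/M_0\to1$ and $m_d/M_0\to2$, and*

$$
\frac{\mu_1}{M_0}\to\nu_1=\frac{1+z_1^3}{2z_1}\simeq0.959,\qquad
\frac{\mu_c}{M_0}\to\nu_2=\frac35\,5^{1/3}\simeq1.026. \tag{19}
$$

*Proof.* The derivative $F'(a)=\int_0^\infty ds\,e^{-2s}/(s+ae^{-2s})$ differs from $\int_0^\infty ds\,e^{-2s}/(s+a)$ by a relative amount of at most $2a$. Hence

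$$
F(a)=a\,[1-\gamma_E-\ln2a]+O(a^2\ln a).
$$

By (2), $H=O(a\ln b/b)$ for $a\le5$. In addition,

$$
r=2+O(1/b),\qquad \lambda=\frac{8\pi^2}{27G}(b+5)+O(1/b),\qquad m^2=a+O(a^2).
$$

For $a_d\le5$, Eqs. (4) and (6) give $U\le\bar a\,(C-\ln a_u-\lambda)$, with $C$ independent of $b$. So $X=\sqrt{a_u}/M_0$ is bounded at all maximizers. Put $\nu=\mu/M_0$. Uniformly for bounded $X$ and $\nu$,

$$
\frac U{M_0^2}\to g=2X^2(1-\ln X^2)-2\nu^2+\frac23\Pi(X,\nu)+\frac13\Pi(2X,\nu). \tag{20}
$$

The prefactor in (18) is the one that removes all further terms proportional to $X^2$.

We now maximize $g$, using $\partial\Pi/\partial m^2=-2\operatorname{arccosh}(\mu/m)$. Apart from $X=0$, where $g=0$, there are three cases.

*Both flavors closed ($X\ge\nu$).* The only stationary point is $X=1$, with $g_{\mathrm B}=2-2\nu^2$.

*Both flavors open ($2X<\nu$).* Here $g-X^2\partial g/\partial X^2=-\nu^2\sum_fq_f(1-v_f)^2$. Every stationary point therefore has $g<0$.

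*Only $u$ open ($X<\nu\le2X$).* Stationarity reads $X^2(\nu+\sqrt{\nu^2-X^2})=1$. With $z=X^2<1$, this is solved by

$$
\nu=\frac{1+z^3}{2z},\qquad\sqrt{\nu^2-X^2}=\frac{1-z^3}{2z}. \tag{21}
$$

Substitution into (20) gives

$$
g_{\mathrm C}=\frac{(1-z^3)(5z^3-1)}{6z^2},\qquad g_{\mathrm B}-g_{\mathrm C}=\frac{(1-z)^2\,Q(z)}{3z^2}.
$$

For $z>z_1$ we have $\nu<1$, so the point $X=1$ is closed and has larger $g$. For $z^3<1/5$, the point $X=0$ has larger $g$. On the remaining interval $5^{-1/3}\le z\le z_1$, the condition $X<\nu<2X$ holds, and $\nu$ decreases from $\nu_2$ to $\nu_1$.

The global maximizer of $g$ is therefore $X=1$ for $\nu<\nu_1$, the branch (21) for $\nu_1<\nu<\nu_2$, and $X=0$ for $\nu>\nu_2$.

It remains to transfer this to finite $b$. By uniform convergence, maximizers of $U$ accumulate only at maximizers of $g$. For $\nu<\nu_2$ the symmetry is therefore broken at large $b$. For $\nu>\nu_2$, $g$ is negative at all $X>0$, and Lemma 3 excludes broken ground states with $X$ near zero. This proves the limit of $\mu_c$.

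The function $V(\mu)=\max_{\bar\sigma}(U+2\mu^2)$ is nondecreasing, by (6). Let $\mu_1$ be the end of the interval on which $V=V(0)$. Below $\mu_1$ every ground state has both flavors closed, and above $\mu_1$ every ground state contains quarks.

For $\nu<\nu_1$, the maximizers approach $X=1>\nu$, so they are closed. For $\nu>\nu_1$, we have $\max_X(g+2\nu^2)>2$, so $V(\mu)>V(0)$ at large $b$. Hence $\mu_1/M_0\to\nu_1$.

Between $\mu_1$ and $\mu_c$, Lemma 3 keeps $d$ closed, so only $u$ quarks are present. At $\mu_1$, the value of $X$ jumps from near $1$ to near $\sqrt{z_1}\simeq0.837$. ∎

For $\Lambda=760.142$ MeV and $G\Lambda^2=20.605$, the asymptotic law is

$$
\mu_c\simeq183\ \mathrm{MeV}\times\exp\big[-eB/(8.14\ \mathrm{GeV}^2)\big].
$$

A decay this slow can resemble a plateau over a window of $1\ \mathrm{GeV}^2$. Its origin is that the effective LLL coupling $Gw_f$ falls like $1/eB$, whereas it grows like $eB$ in the local model.

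Equation (21) also gives the limiting equation of state of phase $\mathrm C$. At $\mu_c$, the $u$-quark Fermi velocity is $2/3$, and the quark density is $4/9$ of that in $\mathrm A_0$. The parallel sound speed of this limiting equation of state is

$$
c_\parallel^2=\frac{d\ln\mu}{d\ln\rho_q}=\frac{(1-z^3)(1-2z^3)}{(1+z^3)(1+2z^3)},
$$

where $\rho_q$ is the quark density. It rises from about $0.09$ at $\mu_1$ to $2/7$ at $\mu_c$.

### 3.3 Pressure anisotropy and magnetization

The pressures are $p_\parallel=-\Omega$ and $p_\perp=p_\parallel-eB\,\mathcal M$, with $\mathcal M=-\partial\Omega/\partial(eB)$. Let $\Delta$ denote the difference from the vacuum at the same field, whose mean field is $\bar\sigma_0$.

**Theorem 3.** *In the ranges 1–3 of Theorem 1, the restored phase with $\mu_c\le\mu\le0.35\Lambda$ has $\Delta\mathcal M>0$ and $\Delta p_\perp<0$. Moreover, $\Delta p_\perp$ is independent of $\mu$.*

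*Proof.* Only the LLL is occupied, so

$$
\Delta p_\parallel=\frac{3b}{8\pi^2}\,[2\mu^2-U(\bar\sigma_0,0,b)]\ge0 .
$$

Applying $1-b\partial_b$ and using (12) gives

$$
\Delta p_\perp=\frac{3\bar\sigma_0^2}{8\pi^2}\,Y_0,
$$

where $Y_0$ is the value of $Y$ in the vacuum. Lemma 4 gives $Y_0<0$. Hence $b\,\Delta\mathcal M=\Delta p_\parallel-\Delta p_\perp>0$. ∎

This clarifies the negative magnetization found by Ferraris et al. (2025a). Their regularized potential gives, in $\mathrm A_0$,

$$
\mathcal M_f=\frac{3q_f}{4\pi^2}\,[\mu^2+4\zeta'(-1)\,q_f\,eB],\qquad\zeta'(-1)\simeq-0.1654 .
$$

At $\mu=350$ MeV this changes sign at $0.28\ \mathrm{GeV}^2$ for $u$ and at $0.56\ \mathrm{GeV}^2$ for $d$, close to the values they report. The negative part comes entirely from a $\mu$-independent term in $\Omega$ proportional to $B^2$. Such a term depends on how the field energy is renormalized (Endrődi 2013), and it cancels in $\Delta\mathcal M$. In the ranges of Theorem 3, the response of the matter itself is paramagnetic.

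## 4 Conclusions

We have continued the critical line of the Gaussian nonlocal NJL model from $1\ \mathrm{GeV}^2$ to arbitrarily strong fields. For the parameters of Ferraris et al. (2025a), it is a first-order line that falls strictly along its whole length. For every coupling it approaches $\tfrac35\,5^{1/3}M_0$, with $M_0$ given by (18), and so tends to zero exponentially.

The charge dependence of the nonlocal masses eventually produces a phase with a $u$-quark Fermi sea and gapped $d$ quarks. Its boundaries, measured in units of the vacuum $u$ mass, tend to numbers independent of $G$ and $\Lambda$. For the same parameters this phase is absent for $1\le eB\le3.4\ \mathrm{GeV}^2$. We have not located the field at which it first appears. At such fields the model is being extrapolated well beyond the scale at which it was fitted, so Theorem 2 describes the model and is not a quantitative prediction for QCD.

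As in Ferraris et al. (2025a), we have assumed a homogeneous mean field and a common chemical potential. We have not examined $\mu>0.35\Lambda$. Chiral density waves, which a magnetic field favors in the local model (Frolov et al. 2010), and charge neutrality could both modify the intermediate phase and remain to be studied.
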